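\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,booktabs}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\ATT}{\mathrm{ATT}}
\newcommand{\LB}{\mathrm{LB}}
\newcommand{\UB}{\mathrm{UB}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lA}{\underline{A}}
\newcommand{\uA}{\overline{A}}
\allowdisplaybreaks

\title{\textbf{Sharp Difference-in-Differences Bounds\\ When Comparison Units Also Anticipate}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent \citet{fenaroli} bounds treatment effects when parallel trends and no anticipation both fail, provided that comparison units do not anticipate. I remove this proviso and derive sharp bounds for every linear combination of cohort-specific effects under staggered adoption, with not-yet-treated comparison groups and any compact, connected set of anticipation paths. The bounds for a single cohort remain in closed form. For the event study average at horizon $h$ there is an exact threshold. If the relative magnitude parameter $M$ is at most the never-treated share divided by $h$, the bounds have a simple closed form. For every larger $M$ they are NP-hard to compute and admit no linear programming representation of polynomial size. I give an exact recursion whose cost is exponential only in the number of cohorts that can anticipate at the same time. I also show that averaging the cohort-level bounds lengthens the identified set by a factor of at most $C^\star\approx3.378$, and that this constant is optimal. Finally, I characterize the identified set under treatment effect calibration without a nonzero denominator condition.
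\end{abstract}

\section{Introduction}

Difference-in-differences (DiD) designs with staggered adoption often compare each treated cohort with units that will be treated later. These units may know that their turn is coming. A researcher who worries about anticipation in the treated cohort therefore has reason to worry about it in the comparison group. Anticipation there changes both the DiD estimand and the pre-trends that are used to judge parallel trends.

\citet[Theorem 1]{fenaroli} derives sharp bounds on the average treatment effect on the treated (ATT) when anticipation increments lie in known intervals and the post-treatment violation of parallel trends is at most $M$ times the largest pre-treatment violation. That theorem and its extension to staggered adoption require a comparison group that never anticipates. Designs with not-yet-treated comparison units, or with untreated units that wrongly expect treatment, are left open there. This paper resolves both cases.

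Theorem \ref{thm:main} gives the identified set for any linear combination of cohort-specific effects. Every group may anticipate, and the restriction on anticipation may link periods and cohorts. The result contains Theorems 1, $1'$ and 3 of \citet{fenaroli}. For a single cohort it reduces to a formula as simple as the original one.

Averages over cohorts behave differently, because one anticipation effect now enters the bounds of several cohorts. The sharp bound is a maximum over exponentially many terms, and one would like to reduce it to a short formula. Theorem \ref{thm:threshold} settles when this can be done for the event study average of \citet{cs} at horizon $h$. Let $q$ be the never-treated share. If $hM\le q$, it suffices to evaluate two anticipation paths. For every fixed $M$ with $hM>q$, computing the bound is NP-hard, and no formula of the kind in \citet{fenaroli} has polynomial size. The second statement needs no complexity assumption. The common benchmark $M=1$ is always on the hard side of the threshold.

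Two further results keep the sensitivity analysis practical. Theorem \ref{thm:recursion} computes the sharp bounds from at most $4^\ell$ terms per period, where $\ell$ is no larger than the number of periods over which units anticipate. The exponential dependence on $\ell$ cannot be avoided by any linear representation. Theorem \ref{thm:constant} finds the exact worst-case loss from simply averaging the cohort-level bounds. Separately, Theorem \ref{thm:calib} removes the nonzero denominator condition from Theorem 2 of \citet{fenaroli}.

\subsection{Related Literature}

The relative magnitude restriction is due to \citet{mp} and \citet{rr}. \citet{mr} explain why pre-trends can reflect anticipation. \citet{gong} bounds treatment effects under anticipation, including incorrect anticipation by untreated units, and \citet{bk} bound anticipation by a discounted fraction of the ATT. Both of these analyses of anticipation maintain parallel trends. \citet{bach} bound staggered DiD aggregates by restricting an omitted confounder rather than by using pre-trends.

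After \citet{fenaroli}, the closest paper is \citet{liu}, who imposes relative magnitude bounds cohort by cohort with not-yet-treated comparison groups and assumes no anticipation. Lemma \ref{lem:decomp} is a version of Liu's triangular bias decomposition with anticipation added. Theorem \ref{thm:main} follows by combining it with Fenaroli's sharpness argument. Most of the new work is in Theorems \ref{thm:threshold} and \ref{thm:constant}, which concern a dependence across cohorts that is absent from both papers.

Computational limits on sharp bounds are known in other models. \citet{bbak} show that sharp instrumental variable bounds cannot be written with polynomially many linear expressions, and \citet{meza} gives an NP-hard example with mismeasured networks. My size lower bounds rest on the theorem of \citet{rothvoss} on the matching polytope. I transfer it using the duality argument of \citet{martin}; \citet{hl} similarly use extension complexity to bound the size of circuits built from maxima and sums. One of my reductions produces a half-product in the sense of \citet{bb}, who proved that optimizing such functions is NP-hard. Encoding a hard polytope in a subset sum problem is an idea used by \citet{pvv}.

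\subsection{Outline of Paper}

Section \ref{sec:setup} gives the notation and an example. Section \ref{sec:ident} contains the identification results and the threshold. Section \ref{sec:ext} treats calibration to the treatment effect. Section \ref{sec:practice} covers computation and approximation, and Section \ref{sec:concl} concludes. All proofs are in the Appendix.

\section{Setup and Motivation}\label{sec:setup}

\subsection{Notation}

The periods are $t=0,\dots,T$. Each unit belongs to a group $G\in\G\cup\{\infty\}$, where $\G\subseteq\{1,\dots,T-1\}$ has $n\ge1$ elements. Cohort $g\in\G$ is treated from period $g+1$ onward. Group $\infty$ is not treated during the sample, although it may expect to be. All shares $p_g\coloneqq\Prob(G=g)$ are positive. Call a pair $(g,t)$ a \emph{cell}. Let $\mathcal T$ be the set of treated cells ($t>g$) and $\mathcal U$ the set of untreated cells ($t\le g$).

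The distribution of $(G,Y_0,\dots,Y_T)$ is observed. Let $Y_t^0$ be the outcome with neither treatment nor the expectation of it. Outcomes are integrable and, as in \citet{fenaroli}, their support is unrestricted. Define
\[
\varphi_{g,t}\coloneqq\E[Y_t-Y_t^0\mid G=g],\qquad a_{g,0}\coloneqq\varphi_{g,0},\qquad a_{g,t}\coloneqq\varphi_{g,t}-\varphi_{g,t-1}\quad(t\ge1).
\]
On $\mathcal U$, $\varphi_{g,t}$ is an anticipation effect. On $\mathcal T$ it is a treatment effect, and $\ATT(g,h)\coloneqq\varphi_{g,g+h}$. Write $\boldsymbol a\in\R^{\mathcal U}$ for the vector of anticipation increments. The parameter of interest is
\[
\tau\coloneqq\sum_{(g,t)\in\mathcal T}\omega_{g,t}\,\varphi_{g,t},
\]
where the weights $\omega_{g,t}$ are known and may have either sign.

In period $t$, cohort $g$ is compared with a mixture of later groups. The known weights $W_t(g,k)\ge0$ vanish unless $k>g$ and sum to one over $k$. For an array $x$ indexed by cells, put
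\[
(\D x)_{g,t}\coloneqq x_{g,t}-\sum_kW_t(g,k)\,x_{k,t},\qquad g\in\G,\ 1\le t\le T.
\]
Let $\gamma_{g,t}\coloneqq\E[Y_t-Y_{t-1}\mid G=g]$, and define $\gamma^0_{g,t}$ in the same way from $Y^0$. The observed differences in trends are $\Delta\coloneqq\D\gamma$, and the parallel trends violations are $\delta\coloneqq\D\gamma^0$.

The choice $W_t(g,\infty)=1$ gives never-treated comparisons. The choice $W_t(g,k)=\Prob(G=k\mid G>g)$ gives the fixed comparison groups of \citet{liu}. I say that the design has \emph{horizon-$h$ comparisons} if, for every $g$ in $\G_h\coloneqq\{g\in\G:g+h\le T\}$, the weights $W_t(g,k)=W(g,k)$ do not depend on $t$ and vanish unless $k\ge g+h$. The comparison units are then still untreated in period $g+h$.

\subsection{Theoretical Motivation: Two Cohorts}\label{sec:example}

Let $T=3$, and let groups $1$, $2$ and $\infty$ have equal size. Compare each cohort with all later groups, and suppose $\Delta=0$. Suppose that $a_{1,1},a_{2,1},a_{2,2}\in[-1,1]$, that all other anticipation increments are zero, and that no post-treatment violation exceeds the cohort's largest pre-treatment violation. Given $\boldsymbol a$, the largest possible effects are
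\begin{align*}
\ATT(1,1)&=a_{1,1}+\tfrac12a_{2,2}+\bigl|a_{1,1}-\tfrac12a_{2,1}\bigr|,\\
\ATT(2,1)&=a_{2,1}+a_{2,2}+\max\{|a_{2,1}|,|a_{2,2}|\}.
\end{align*}
Ignoring anticipation by cohort 2 would give $\ATT(1,1)\le2$. This is invalid, since the effect can equal $3$. The second effect can also equal $3$. However, the first maximum requires $a_{2,1}=-1$ and the second requires $a_{2,1}=1$. The sharp upper bound on the average of the two effects is $5/2$.

\section{Identification}\label{sec:ident}

\subsection{Decompositions}

Since $\gamma_{g,t}=\gamma^0_{g,t}+a_{g,t}$ for $t\ge1$,
\begin{equation}\label{eq:basic}
\Delta=\delta+\D a.
\end{equation}
For $s\le g$, the term $(\D a)_{g,s}$ involves only untreated cells, so I also write it as $(\D\boldsymbol a)_{g,s}$. Let $c_{g,s}\coloneqq\sum_{t\ge\max\{s,g+1\}}\omega_{g,t}$ and $c_{\infty,s}\coloneqq0$, so that $\tau=\sum c_{g,s}a_{g,s}$ over all cells. Define, in increasing order of $k$,
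\begin{equation}\label{eq:v}
v_{k,t}\coloneqq c_{k,t}+\sum_{g\in\G:\ g<\min\{k,t\}}v_{g,t}\,W_t(g,k).
\end{equation}
Let $b\in\R^{\mathcal U}$ be the restriction of $v$ to $\mathcal U$, and let $\theta\coloneqq\sum_{\mathcal T}v_{g,t}\Delta_{g,t}$.

\begin{lemma}\label{lem:decomp}
$\tau=\theta+b\cdot\boldsymbol a-\sum_{(g,t)\in\mathcal T}v_{g,t}\,\delta_{g,t}$.
\end{lemma}

Thus $\theta$ is the DiD estimand, and the other two terms correct for the failure of each assumption.

\subsection{Assumptions on Anticipation and Parallel Trends Violations}

\begin{assumption}[Anticipation Set]\label{as:set}
$\boldsymbol a\in\mathcal A$, where $\mathcal A\subset\R^{\mathcal U}$ is known, nonempty, compact and connected.
\end{assumption}

The leading case is that of \emph{interval bounds}, $\mathcal A=\prod_{\mathcal U}[\lA_{k,s},\uA_{k,s}]$. \citet{fenaroli} uses interval bounds that are zero in the first period and zero for the comparison group. Assumption \ref{as:set} also permits bounds on levels, shape restrictions, and a common anticipation profile across cohorts.

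\begin{assumption}[Relative Magnitude Bounds]\label{as:rm}
For a known $M\ge0$ and all $(g,t)\in\mathcal T$, $|\delta_{g,t}|\le M\max_{1\le s\le g}|\delta_{g,s}|$.
\end{assumption}

By \eqref{eq:basic}, the maximum on the right equals
\[
B_g(\boldsymbol a)\coloneqq\max_{1\le s\le g}\bigl|\Delta_{g,s}-(\D\boldsymbol a)_{g,s}\bigr|.
\]

\subsection{Results}

Let $\kappa_g\coloneqq M\sum_{t>g}|v_{g,t}|$ and $\psi_{\mathcal A}(x)\coloneqq\max_{\boldsymbol a\in\mathcal A}x\cdot\boldsymbol a$. A \emph{selection} $\pi$ assigns to each $g\in\G$ a period $r_g\in\{1,\dots,g\}$ and a sign $\sigma_g\in\{-1,1\}$. Define $N_\pi\in\R$ and $b^\pi\in\R^{\mathcal U}$ by
\[
N_\pi\coloneqq\theta+\sum_g\kappa_g\sigma_g\Delta_{g,r_g},\qquad
b^\pi\cdot\boldsymbol a\coloneqq b\cdot\boldsymbol a-\sum_g\kappa_g\sigma_g(\D\boldsymbol a)_{g,r_g}.
\]

\begin{theorem}\label{thm:main}
Under Assumptions \ref{as:set} and \ref{as:rm}, the identified set for $\tau$ is $\mathcal I=[\LB,\UB]$, where
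\begin{align*}
\LB&=\theta+\min_{\boldsymbol a\in\mathcal A}\Bigl\{b\cdot\boldsymbol a-\sum_g\kappa_gB_g(\boldsymbol a)\Bigr\}=\min_\pi\bigl\{N_\pi-\psi_{\mathcal A}(-b^\pi)\bigr\},\\
\UB&=\theta+\max_{\boldsymbol a\in\mathcal A}\Bigl\{b\cdot\boldsymbol a+\sum_g\kappa_gB_g(\boldsymbol a)\Bigr\}=\max_\pi\bigl\{N_\pi+\psi_{\mathcal A}(b^\pi)\bigr\}.
\end{align*}
\end{theorem}

Under interval bounds, $\psi_{\mathcal A}(x)=\sum_{\mathcal U}\max\{x_{k,s}\lA_{k,s},\,x_{k,s}\uA_{k,s}\}$, so both endpoints are explicit.

With horizon-$h$ comparisons and $\tau=\ATT(g,h)$, recursion \eqref{eq:v} gives $v_{g,t}=1$ for $g<t\le g+h$ and $v=0$ on all other treated cells. Hence $\kappa_g=hM$, the estimand is $\theta_{g,h}\coloneqq\sum_{t=g+1}^{g+h}\Delta_{g,t}$, and $b$ equals the nonnegative vector $b_g$ given by
\begin{equation}\label{eq:bg}
b_g\cdot\boldsymbol a=\sum_{s=0}^ga_{g,s}+\sum_{t=g+1}^{g+h}\sum_kW(g,k)\,a_{k,t}.
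\end{equation}
Since $v$ is linear in $\omega$, the parameter $\sum_{g\in\G_h}w_g\ATT(g,h)$ with $w_g\ge0$ has $b=\sum_gw_gb_g$ and $\kappa_g=hMw_g$.

\begin{corollary}\label{cor:single}
Suppose Assumptions \ref{as:set} and \ref{as:rm} hold with interval bounds and horizon-$h$ comparisons. Fix $g\in\G_h$, and put $\underline C_t\coloneqq\sum_kW(g,k)\lA_{k,t}$ and $\overline C_t\coloneqq\sum_kW(g,k)\uA_{k,t}$. The identified set for $\ATT(g,h)$ is $[l_g,u_g]$, where
\begin{align*}
l_g&=\theta_{g,h}+\sum_{s=0}^g\lA_{g,s}+\sum_{t=g+1}^{g+h}\underline C_t+\min_{r,x,z}\bigl\{x-\lA_{g,r}-hM|\Delta_{g,r}-x+z|\bigr\},\\
u_g&=\theta_{g,h}+\sum_{s=0}^g\uA_{g,s}+\sum_{t=g+1}^{g+h}\overline C_t+\max_{r,x,z}\bigl\{x-\uA_{g,r}+hM|\Delta_{g,r}-x+z|\bigr\},
\end{align*}
and the extrema are over $1\le r\le g$, $x\in\{\lA_{g,r},\uA_{g,r}\}$ and $z\in\{\underline C_r,\overline C_r\}$.
\end{corollary}

Setting $\underline C=\overline C=0$ and $\lA_{g,0}=\uA_{g,0}=0$ recovers the bounds on $\ATT_1$ and $\ATT_h$ in Theorems 1 and $1'$ of \citet{fenaroli}. If every cohort is compared with a never-treated group that does not anticipate, the objective in Theorem \ref{thm:main} separates across cohorts, which gives Theorem 3 of that paper. With a single treated cohort, Corollary \ref{cor:single} covers untreated units that wrongly expect treatment.

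\subsection{Special Case: The Event Study Average}

Call a design an \emph{event study design} if it has interval bounds, group $\infty$ does not anticipate, $\G_h=\G$, and
\[
W(g,k)=\Prob(G=k\mid G\ge g+h),\qquad\tau=\sum_{g\in\G}w_g\ATT(g,h),\qquad w_g=\frac{p_g}{1-q},
\]
where $q\coloneqq p_\infty$. Then $\theta$ is the not-yet-treated event study estimand of \citet{cs} without covariates.

To ask whether a short formula exists, fix everything except $\Delta$ and regard $\UB$ as a function of $\Delta$. A \emph{linear representation of size $N$} is a system of $N$ linear inequalities, and any number of linear equations, in $\Delta$, a scalar $z$ and auxiliary variables, which is solvable in the auxiliary variables exactly when $z\ge\UB(\Delta)$. Consider any formula or recursion that builds $\UB$ from affine functions of $\Delta$ using sums, nonnegative multiples and $N$ pairwise maxima. Introducing one variable for each maximum gives a representation of size $2N+1$. Corollary \ref{cor:single} and Theorems 1, $1'$ and 3 of \citet{fenaroli} are formulas of this kind, of size $O(nT)$.

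\begin{theorem}\label{thm:threshold}
Consider event study designs under Assumptions \ref{as:set} and \ref{as:rm}.
\begin{enumerate}[label=(\roman*)]
\item If $hM\le q$, then
\[
\LB=\theta+b\cdot\lA-hM\sum_gw_gB_g(\lA),\qquad\UB=\theta+b\cdot\uA+hM\sum_gw_gB_g(\uA).
\]
\item Fix any $h\ge1$ and any rationals $q\in(0,1)$ and $M>q/h$. Over designs with these values, deciding whether $\UB\ge0$ is NP-hard. For infinitely many $n$, there is such a design with $T=O(n)$ in which every linear representation has size $2^{\Omega(\sqrt n)}$.
\item If in addition $hM\ge1$, NP-hardness holds even when the treated cohorts have equal size and $[\lA_{g,s},\uA_{g,s}]=[0,1]$ for all $1\le s\le g$. For every large even $n$, there is such a design with $T=O(n^2)$ in which every linear representation has size $2^{\Omega(n)}$.
\end{enumerate}
\end{theorem}

Raising a cohort's anticipation increment raises its ATT directly, but it can lower the benchmark $B_g$ of that cohort and of every earlier one. When $hM\le q$, the direct effect always dominates. Above the threshold, the best direction for an increment can depend on which periods other cohorts use as their benchmarks, and the problem becomes combinatorial.

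The designs in (ii) and (iii) have no anticipation in period $0$, and their bounds depend only on event time. They therefore satisfy the anticipation assumptions that \citet{fenaroli} uses for staggered adoption. The difficulty comes from the change of comparison group alone. The same statements hold for $\LB$ after reversing the signs of the outcomes and the bounds.

\section{Extensions}\label{sec:ext}

Anticipation can also be calibrated to the unknown treatment effect.

\begin{assumption}[Treatment Effect Calibration]\label{as:calib}
$\boldsymbol a=\tau\chi$ for some $\chi$ in a known nonempty polytope $\mathcal K\subset\R^{\mathcal U}$.
\end{assumption}

Since increments are linear in levels, this includes $\varphi_{g,s}=k_{g,s}\tau$ with each $k_{g,s}$ in a known interval. Let $i$ range over pairs $(\pi,\chi)$ consisting of a selection and a vertex of $\mathcal K$. Put $N_i\coloneqq N_\pi$ and $Z_i\coloneqq1-b^\pi\cdot\chi$.

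\begin{theorem}\label{thm:calib}
Under Assumptions \ref{as:rm} and \ref{as:calib}, the identified set for $\tau$ is
\[
\Bigl\{x\in\R:\ \min_i(N_i-Z_ix)\le0\le\max_i(N_i-Z_ix)\Bigr\}.
\]
If the $Z_i$ are all positive or all negative, this set is $[\min_iN_i/Z_i,\ \max_iN_i/Z_i]$. If they take both signs, it is $\R$ with at most one bounded open interval removed.
\end{theorem}

Theorem 2 of \citet{fenaroli} falls under the first case, which its nonzero denominator condition enforces. The second case is unbounded but can still be informative, like the confidence sets of \citet{fieller}. For example, take one cohort, a comparison group that does not anticipate, $M=0$ and $\theta=1$. If last-period anticipation is between zero and two times $\tau=\ATT(g,1)$, the identified set is $(-\infty,-1]\cup[1,\infty)$, which excludes zero.

\section{Practical Implications for Sensitivity Analysis}\label{sec:practice}

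This section uses interval bounds. The endpoint $\LB$ is concave and nonincreasing in $M$. Each point on the breakdown frontier \citep{mpo} for the conclusion $\tau>0$ can therefore be found by bisection, once $\LB$ can be evaluated. Since $\LB$ is minus the upper bound for $-\tau$, it is enough to compute $\UB$.

\subsection{Exact Computation}

Let $f_g$ be the first period $s\in\{1,\dots,g\}$ in which $(\D\boldsymbol a)_{g,s}$ is not constant on $\mathcal A$, with $f_g\coloneqq g$ if there is none. Put
\[
\mathcal O_s\coloneqq\{g\in\G:f_g\le s\le g\},\qquad\ell\coloneqq\max_s|\mathcal O_s|.
\]
Always $\ell\le n$. Suppose group $\infty$ does not anticipate and each cohort anticipates only in its last $L\ge1$ untreated periods. Then $f_g>g-L$, so $\ell\le L$.

Let $o_g\coloneqq\kappa_g\max_{1\le s<f_g}|\Delta_{g,s}-(\D\uA)_{g,s}|$, with $o_g\coloneqq0$ if $f_g=1$. For $z\in\{-1,0,1\}^{\mathcal O_s}$, extended by zero to the other groups, let
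\[
R_s(z)\coloneqq\sum_{g\in\mathcal O_s}\kappa_gz_g\Delta_{g,s}+\sum_{k\ge s}\ \max_{x\in\{\lA_{k,s},\uA_{k,s}\}}x\Bigl(b_{k,s}-\kappa_kz_k+\sum_{g\in\mathcal O_s}\kappa_gz_gW_s(g,k)\Bigr),
\]
where $\kappa_\infty\coloneqq0$. Set $F_{T+1}(\varnothing)\coloneqq0$. For $s=T,\dots,0$ and $E\subseteq\mathcal O_s$, define
\[
F_s(E)\coloneqq\max_{z:\ z_g=0\text{ on }E}\Bigl\{R_s(z)+o_s\one[s\in\G\setminus E_z]+F_{s+1}(E_z\setminus\{s\})\Bigr\},
\]
where $E_z\coloneqq E\cup\{g:z_g\ne0\}$.

\begin{theorem}\label{thm:recursion}
Under Assumptions \ref{as:set} and \ref{as:rm} with interval bounds, $\UB=\theta+F_0(\varnothing)$. The recursion evaluates at most $(T+1)4^\ell$ pairs $(E,z)$ and yields a linear representation of size $O(T4^\ell+nT)$. No family of linear representations for all designs has size $2^{o(\ell)}T^{O(1)}$.
\end{theorem}

With a two-period announcement window, for example, the sharp bound requires at most 16 terms per period, however many cohorts there are.

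\subsection{Averaging the Cohort-Level Bounds}

Take horizon-$h$ comparisons and $\tau=\sum_{g\in\G_h}w_g\ATT(g,h)$, where the $w_g\ge0$ sum to one. The interval
\[
\mathcal I^{\mathrm{out}}\coloneqq\Bigl[\sum_gw_gl_g,\ \sum_gw_gu_g\Bigr]
\]
contains $\mathcal I$ and is available in closed form. Section \ref{sec:example} shows that it need not be sharp. To state the loss, define
\[
C(x)\coloneqq\frac1{1+x^2}\Bigl(3-x^2+\frac{(1-x)^4}{1-2x-x^2}\Bigr),\qquad C^\star\coloneqq\min_{0\le x\le1/3}C(x)\approx3.378.
\]

\begin{theorem}\label{thm:constant}
Under Assumptions \ref{as:set} and \ref{as:rm} with interval bounds and horizon-$h$ comparisons, the lengths of the two intervals satisfy $|\mathcal I|\le|\mathcal I^{\mathrm{out}}|\le C^\star|\mathcal I|$. No smaller constant is valid for all such designs.
\end{theorem}

The constant does not depend on the number of cohorts or periods, the data, the anticipation bounds or $M$. The designs that approach it use specially chosen weights, so the loss in a given application may be much smaller.

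\section{Conclusion}\label{sec:concl}

Sharp sensitivity analysis for anticipation and parallel trends does not require a comparison group that is free of anticipation. Cohort-level bounds keep their closed form. For event study averages, a short formula is available in all designs when $hM\le q$, and for no larger value of $M$. Beyond that point one can use an exact recursion, which is fast when anticipation windows are short, or a closed-form outer interval with a known worst-case loss. The analysis concerns identification and assigns one comparison mixture to each cohort and period. I have not studied sampling uncertainty, or restrictions imposed against several comparison groups at once.

\appendix
\section{Auxiliary Results}

I use two published results. First, \textsc{Subset Sum} and \textsc{Exact Cover by 3-Sets} are NP-complete \citep{gj}. Second, for even $m$, let $\mathsf P_m$ be the convex hull of the incidence vectors of the perfect matchings of the complete graph $K_m$. Every linear system whose solution set projects onto $\mathsf P_m$ has $2^{\Omega(m)}$ inequalities \citep{rothvoss}.

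\begin{lemma}\label{lem:transfer}
Fix a design. Suppose there are an affine map $y\mapsto\Delta(y)$ and constants $c_0\in\R$ and $c_1,\eta>0$ such that $\UB(\Delta(y))=c_0+c_1\max_{x\in\mathsf P_m}y\cdot x$ whenever $\|y\|_\infty\le\eta$. Then every linear representation has size $2^{\Omega(m)}$.
\end{lemma}

\begin{proof}
A representation of size $N$ gives a system with $N+2\binom m2$ inequalities that projects onto
\[
\mathcal E=\{(y,z):\|y\|_\infty\le\eta,\ z\ge\max_{x\in\mathsf P_m}y\cdot x\}.
\]
By separation and homogeneity, $x\in\mathsf P_m$ if and only if $\sup_{\mathcal E}(y\cdot x-z)\le0$. By linear programming duality, this holds if and only if the dual program has a feasible point with value at most zero. That condition is a linear system in $x$ and the dual variables, with $N+2\binom m2+1$ inequalities. Now apply Rothvoss's theorem.
\end{proof}

For the next lemma, take an event study design, and write
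\[
\mu\coloneqq hM,\qquad P_g\coloneqq\Prob(G\ge g+h),\qquad\lambda_g\coloneqq p_g/P_g.
\]
For $k\in\G$ with $k\ge g+h$, we have $w_gW(g,k)=w_k\lambda_g$. By \eqref{eq:bg}, it follows that $b^\pi_{k,s}=w_k\beta_{k,s}$ for $k\in\G$, where
\begin{equation}\label{eq:beta}
\beta_{k,s}=1+\sum_{g:\ g<s\le g+h\le k}\lambda_g-\mu\sigma_k\one[r_k=s]+\mu\sum_{g:\ g+h\le k,\ r_g=s}\sigma_g\lambda_g.
\end{equation}
Since $P_g\ge q$, we have $\sum_g\lambda_g\le(1-q)/q$, and therefore
\begin{equation}\label{eq:betalow}
\beta_{k,s}\ge1-\mu/q.
\end{equation}
Write $\beta^-\coloneqq\max\{-\beta,0\}$. A \emph{menu} for cohort $g$ is a nonempty set of pairs $(r,\sigma)$ with distinct periods $r\in\{1,\dots,g\}$. Each pair carries a real \emph{reward} $\mathcal R_g(r,\sigma)$.

\begin{lemma}\label{lem:menu}
Take an event study design with $\mu>0$, $\lA=0$, $\uA_{k,0}=0$ and $\uA\le1/q$. Fix menus and a number $\bar R$. For rewards bounded in absolute value by $\bar R$, and any $c_0\in\R$, there is a data distribution for which $(1-q)\UB=c_0+\Phi$, where
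\[
\Phi\coloneqq\max_{\pi\text{ in the menus}}\Bigl\{\sum_g\mathcal R_g(r_g,\sigma_g)+\sum_{k\in\G}\sum_{s=1}^kp_k\uA_{k,s}\beta_{k,s}^-\Bigr\}.
\]
The corresponding $\Delta$ is affine in the rewards and computable in polynomial time.
\end{lemma}

\begin{proof}
Every array $\Delta$ arises from some distribution with the given shares: set $\gamma_{\infty,t}=0$ and solve $\D\gamma=\Delta$ in decreasing order of $g$. Let $X\coloneqq\Delta-\D\uA$ on the pre-treatment cells. By Theorem \ref{thm:main},
\[
(1-q)(\UB-\theta-b\cdot\uA)=\max_\pi\Bigl\{\sum_g\mu p_g\sigma_gX_{g,r_g}+\sum_{k,s}p_k\uA_{k,s}\beta^-_{k,s}\Bigr\}.
\]
By \eqref{eq:betalow}, the second sum lies in $[0,T\mu/q^2]$. Let $K\coloneqq\bar R+T\mu/q^2+1$. Set $\mu p_gX_{g,r}=\sigma(K+\mathcal R_g(r,\sigma))$ for each $(r,\sigma)$ in the menu of $g$, and set $X=0$ elsewhere. Replacing an off-menu choice by a menu choice raises the first sum by more than $T\mu/q^2$. Hence every maximizer uses the menus, and the maximum is $nK+\Phi$. Finally, $\theta$ depends only on post-treatment entries of $\Delta$, and these can be chosen to give any $c_0$.
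\end{proof}

\section{Proofs}

\subsection*{Proof of Lemma \ref{lem:decomp}}

By \eqref{eq:v}, the coefficient of $a_{k,t}$ in $\sum_{\mathcal T}v_{g,t}(\D a)_{g,t}$ is $v_{k,t}\one[(k,t)\in\mathcal T]-(v_{k,t}-c_{k,t})$. This sum therefore equals $\tau-b\cdot\boldsymbol a$. Substitute $\D a=\Delta-\delta$. \qed

\subsection*{Proof of Theorem \ref{thm:main}}

\textbf{Part 1: Validity.} Let $J(\boldsymbol a)$ be the closed interval with center $\theta+b\cdot\boldsymbol a$ and radius $\sum_g\kappa_gB_g(\boldsymbol a)$. Lemma \ref{lem:decomp} and Assumption \ref{as:rm} give $\tau\in J(\boldsymbol a)$. The center and the radius are continuous in $\boldsymbol a$, so $\bigcup_{\boldsymbol a\in\mathcal A}J(\boldsymbol a)$ is a continuous image of $\mathcal A\times[-1,1]$. It is thus a compact interval, and its endpoints are the first expressions for $\LB$ and $\UB$. Next,
\[
N_\pi+b^\pi\cdot\boldsymbol a=\theta+b\cdot\boldsymbol a+\sum_g\kappa_g\sigma_g(\Delta-\D\boldsymbol a)_{g,r_g}.
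\]
The minimum and maximum of this expression over $\pi$ are the endpoints of $J(\boldsymbol a)$. Exchanging the order of optimization gives the second expressions.

\medskip\noindent\textbf{Part 2: Sharpness.} Let $x\in[\LB,\UB]$. Choose $\tilde{\boldsymbol a}\in\mathcal A$ and $\zeta\in[-1,1]$ with
\[
x=\theta+b\cdot\tilde{\boldsymbol a}+\zeta\sum_g\kappa_gB_g(\tilde{\boldsymbol a}).
\]
On $\mathcal T$, put $\tilde\delta_{g,t}\coloneqq-\zeta M\operatorname{sign}(v_{g,t})B_g(\tilde{\boldsymbol a})$. Extend $\tilde{\boldsymbol a}$ to $\mathcal T$, in decreasing order of $g$, by
\[
\tilde a_{g,t}\coloneqq\Delta_{g,t}-\tilde\delta_{g,t}+\sum_{k>g}W_t(g,k)\,\tilde a_{k,t}.
\]
Keep the observed distribution, and set $Y_t^0\coloneqq Y_t-\sum_{s\le t}\tilde a_{G,s}$. This data-generating process has increments $\tilde a$, so Assumption \ref{as:set} holds. By \eqref{eq:basic}, its post-treatment violations are $\tilde\delta$, and the largest pre-treatment violation of cohort $g$ has magnitude $B_g(\tilde{\boldsymbol a})$. Hence Assumption \ref{as:rm} holds. Lemma \ref{lem:decomp} gives $\tau=x$. \qed

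\subsection*{Proof of Corollary \ref{cor:single}}

Put $z_t\coloneqq\sum_kW(g,k)a_{k,t}$. The variables $a_{g,0},\dots,a_{g,g},z_1,\dots,z_{g+h}$ range over a product of intervals. For a fixed benchmark period $r$, the objective for the upper bound is
\[
\theta_{g,h}+\sum_{s\le g}a_{g,s}+\sum_{t=g+1}^{g+h}z_t+hM|\Delta_{g,r}-a_{g,r}+z_r|.
\]
It is convex in $(a_{g,r},z_r)$ and nondecreasing in every other variable. Maximizing it, and then maximizing over $r$, gives $u_g$. The argument for $l_g$ is symmetric. \qed

\subsection*{Proof of Theorem \ref{thm:threshold}}

\textbf{Part (i).} If $\mu\le q$, then \eqref{eq:betalow} gives $b^\pi_{k,s}\ge0$ for all $\pi$ and all $k\in\G$. The increments of group $\infty$ are zero. So for every $\pi$, the function $b^\pi\cdot\boldsymbol a$ is maximized at $\uA$ and minimized at $\lA$. Optimizing over $\pi$ gives the formulas.

\medskip\noindent\textbf{Part (ii).} Let $\mu>q$. Fix rationals $P$ and $\Lambda$ with
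\[
\max\Bigl\{q,\frac\mu{1+\mu}\Bigr\}<P<\min\{1,\mu\},\qquad0<\Lambda<\min\Bigl\{1-\frac qP,\ \frac1\mu,\ \frac1P-\frac1\mu\Bigr\}.
\]
A \textsc{Subset Sum} instance consists of positive integers $n_1,\dots,n_J$ and $N$. It asks whether $\sum_jn_jx_j=N$ for some $x\in\{0,1\}^J$. Put $\varepsilon\coloneqq\Lambda/\sum_jn_j$.

\emph{The design.} Use $J+2$ cohorts, labeled $j=0,\dots,J+1$, with last untreated periods $2+jh$, and let $T=2+(J+2)h$. Subscripts below refer to these labels. Each cohort is compared with all later groups. Set
\[
p_0=1-P,\qquad P_0=P,\qquad P_j=\frac{P_{j-1}}{1+\varepsilon n_j},\qquad p_j=P_{j-1}-P_j\qquad(1\le j\le J),
\]
and $p_{J+1}=P_J-q$. The last share is positive because $P_J\ge P(1-\Lambda)>q$. These numbers have polynomial bit length. They give $\lambda_0=1/P-1$ and $\lambda_j=\varepsilon n_j$ for $1\le j\le J$.

Let $\lA=0$, $\uA_{k,0}=0$ and $\uA_{k,1}=1/P_k$. The remaining upper bounds of the treated cohorts can be any numbers in $[0,1/q]$. In particular, they can be chosen so that the bounds for $s\ge1$ depend only on event time.

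\emph{The menus.} Cohort $0$ has the menu $\{(1,-1)\}$, and cohort $J+1$ has $\{(2,-1)\}$. Every other cohort has $\{(1,+1),(2,-1)\}$. For $k\ge1$, let $x_k\coloneqq\one[r_k=1]$.

For $s\le2$, the first sum in \eqref{eq:beta} is empty. We have $\beta_{k,s}\ge1$ for $s>2$, $\beta_{k,2}\ge1-\mu\Lambda>0$, and $\beta_{0,1}=1+\mu$. For $k\ge1$,
\[
\beta_{k,1}=1+\mu-\frac\mu P-\mu x_k+\mu\sum_{1\le j<k}\lambda_jx_j.
\]
This is positive if $x_k=0$, because $P>\mu/(1+\mu)$. It is negative if $x_k=1$, because $\Lambda<1/P-1/\mu$. Since $p_k\uA_{k,1}=\lambda_k$, summing over $1\le k\le J$ gives
\begin{align*}
\sum_{k,s}p_k\uA_{k,s}\beta^-_{k,s}
&=\Bigl(\frac\mu P-1\Bigr)\sum_k\lambda_kx_k-\mu\sum_{j<k}\lambda_j\lambda_kx_jx_k\\
&=\sum_k\Bigl[\Bigl(\frac\mu P-1\Bigr)\lambda_k+\frac\mu2\lambda_k^2\Bigr]x_k-\frac{\mu\varepsilon^2}2\Bigl(\sum_kn_kx_k\Bigr)^2.
\end{align*}
For $1\le k\le J$, give the pair $(1,+1)$ the reward
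\[
y_k+\mu\varepsilon^2Nn_k-\Bigl(\frac\mu P-1\Bigr)\lambda_k-\frac\mu2\lambda_k^2,
\]
and set all other rewards to zero. Then
\begin{equation}\label{eq:subset}
\Phi=\frac{\mu\varepsilon^2N^2}2+\max_{x\in\{0,1\}^J}\Bigl\{y\cdot x-\frac{\mu\varepsilon^2}2\Bigl(\sum_kn_kx_k-N\Bigr)^2\Bigr\}.
\end{equation}

\emph{Hardness.} Take $y=0$ and $c_0=-\mu\varepsilon^2N^2/2$ in Lemma \ref{lem:menu}. Then $\UB\ge0$ exactly when the instance has a solution.

\emph{Size.} Index the items by the edges of $K_m$, with $m$ even. Put $n_{\{i,j\}}=m^i+m^j$ and $N=\sum_{i=1}^mm^i$. Every vertex has degree less than $m$, so no carries occur in base $m$. The solutions are therefore exactly the perfect matchings. If $\|y\|_\infty\le\mu\varepsilon^2/(4J)$, the maximum in \eqref{eq:subset} is attained at a solution, so it equals $\max_{x\in\mathsf P_m}y\cdot x$. Lemma \ref{lem:transfer} applies, and $n=\binom m2+2$.

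\medskip\noindent\textbf{Part (iii).} Let $\mu\ge1$ and $d\in\{2,3\}$. Let $\mathcal F$ be a family of $d$-element subsets that covers $\{1,\dots,n\}$. Put $p\coloneqq(1-q)/n$, and take $n$ large enough that $2\mu p/q\le1$. An exact cover instance can be enlarged to meet this condition by adding disjoint triples.

Identify the first $|\mathcal F|$ periods $s\ge1$ with the sets $e\in\mathcal F$. Cohort $j=1,\dots,n$ has share $p$ and last untreated period $|\mathcal F|+(j-1)h$, and $T=|\mathcal F|+nh$. The bounds are $[0,1]$ for $s\ge1$ and zero for $s=0$. Then $\lambda_1\le\dots\le\lambda_n\le p/q$.

Call $\max e$ the \emph{leader} of $e$. The menu of cohort $j$ contains every $e\ni j$, with sign $+1$ if $j$ leads $e$ and sign $-1$ otherwise. The reward is $y_e-p(\mu-1)$ in the first case and $p\mu(\lambda_1-\lambda_j)\le0$ in the second.

By \eqref{eq:beta}, if $k$ leads $e$ and selects it, then
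\[
\beta^-_{k,e}=\mu-1+\mu\sum_{j<k:\ r_j=e}\lambda_j.
\]
In every other cell, $\beta\ge1-\mu(d-1)p/q\ge0$. Call $j$ a \emph{follower} if it selects a set that is led, and also selected, by another cohort. After collecting terms in the objective of Lemma \ref{lem:menu}, each cohort that selects a set $e$ that it leads contributes $y_e$. Each follower contributes $p\mu\lambda_1$. Every remaining cohort contributes at most zero.

Suppose there are $i$ cohorts of the first kind and $f$ followers. Then $f\le(d-1)i$ and $f+i\le n$, so $f\le f^\star\coloneqq n(d-1)/d$. Equality holds exactly when the selected sets partition $\{1,\dots,n\}$.

For $d=3$ and $y=0$, it follows that $\Phi\ge p\mu\lambda_1f^\star$ exactly when $\mathcal F$ contains an exact cover. This proves NP-hardness. For $d=2$, let $n$ be even and let $\mathcal F$ be the edge set of $K_n$. If $\|y\|_\infty\le p\mu\lambda_1/(2n)$, then $\Phi=p\mu\lambda_1f^\star+\max_{x\in\mathsf P_n}y\cdot x$. Lemma \ref{lem:transfer} completes the proof. \qed

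\subsection*{Proof of Theorem \ref{thm:calib}}

A number $x$ is in the identified set exactly when some data-generating process consistent with the data satisfies Assumption \ref{as:rm}, $\boldsymbol a\in x\mathcal K$ and $\tau=x$. By Theorem \ref{thm:main} with $\mathcal A=x\mathcal K$, this means
\[
\min_{\pi,\chi}(N_\pi+x\,b^\pi\cdot\chi)\le x\le\max_{\pi,\chi}(N_\pi+x\,b^\pi\cdot\chi).
\]
The extrema over $\chi$ are attained at vertices, which proves the formula.

The complement of the identified set is $J_+\cup J_-$, where $J_\pm\coloneqq\{x:\pm(N_i-Z_ix)>0\text{ for all }i\}$ are open intervals. If the $Z_i$ have one strict sign, these intervals are $(-\infty,\min_iN_i/Z_i)$ and $(\max_iN_i/Z_i,\infty)$, in some order. If $Z_i>0>Z_j$, then $J_+\subseteq(N_j/Z_j,N_i/Z_i)$ and $J_-\subseteq(N_i/Z_i,N_j/Z_j)$. Both are then bounded, and at least one is empty. \qed

\subsection*{Proof of Theorem \ref{thm:recursion}}

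On $\mathcal A$, the term $\kappa_gB_g(\boldsymbol a)$ is the largest of the constant $o_g$ and the numbers $\pm\kappa_g(\Delta-\D\boldsymbol a)_{g,s}$ for $f_g\le s\le g$. Choosing one of these for each cohort amounts to choosing vectors $z^s\in\{-1,0,1\}^{\mathcal O_s}$ in which each cohort has at most one nonzero entry overall. A cohort with no nonzero entry receives $o_g$.

Given this choice, the objective of Theorem \ref{thm:main} is affine in $\boldsymbol a$. Its maximum separates across cells and equals $\sum_sR_s(z^s)$ plus the constants $o_g$ received. The recursion maximizes this total. Its state $E$ records the cohorts in $\mathcal O_s$ that had a nonzero entry before period $s$. It is well defined because $\mathcal O_s\setminus\{s\}\subseteq\mathcal O_{s+1}$.

Each cohort in $\mathcal O_s$ is either in $E$ or has one of three values of $z_g$, so there are $4^{|\mathcal O_s|}$ pairs $(E,z)$. Each $R_s(z)$ is affine in $\Delta$, and the $o_g$ use $O(nT)$ pairwise maxima in total. This gives the size bound. The last claim follows from Theorem \ref{thm:threshold}(iii), where $\ell=n$ and $T=O(n^2)$. \qed

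\subsection*{Proof of Theorem \ref{thm:constant}}

The inclusion $\mathcal I\subseteq\mathcal I^{\mathrm{out}}$ is immediate. For $(u_+,e_+,u_-,e_-)\in[-1,1]^4$, define
\begin{gather*}
Q_0=\frac{e_++e_-}2,\qquad Q_1=\frac{u_+-u_-}2,\qquad Q_2=1-\frac{|u_++e_+|+|u_-+e_-|}2,\\
Q_3=\frac{u_+e_++u_-e_-}2,\qquad Q_4=\frac{u_+e_-+u_-e_+}2.
\end{gather*}
Fix $x\in[0,1/3]$, and put $y\coloneqq1-4x^2/(1-x)^2\in[0,1]$. Consider three \emph{regimes}, with weights $\nu$:
\[
\begin{array}{ccccccc}
\toprule
(u_+,e_+,u_-,e_-)&(1+x^2)\,\nu&Q_0&Q_1&Q_2&Q_3&Q_4\\
\midrule
(1,1,1,1)&1-x^2&1&0&-1&1&1\\[2pt]
(x,-x,-x,x)&2&0&x&1&-x^2&x^2\\[2pt]
(1,1,-y,y)&\frac{(1-x)^4}{1-2x-x^2}&\frac{1+y}2&\frac{1+y}2&0&\frac{1-y^2}2&0\\
\bottomrule
\end{array}
\]
Using $(1+y)/2=(1-2x-x^2)/(1-x)^2$, direct calculation gives
\begin{equation}\label{eq:moments}
\sum\nu=C(x),\qquad\sum\nu Q_i=1\quad(i=1,\dots,4),\qquad\sum\nu Q_0=\frac{2-2x}{1+x^2}\ge1.
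\end{equation}

\medskip\noindent\textbf{Part 1: $|\mathcal I^{\mathrm{out}}|\le C(x)|\mathcal I|$.} Let $\boldsymbol a^\circ$ be the center of $\mathcal A$, and let $\rho_i$ be its half-width in cell $i$. Put $X\coloneqq\Delta-\D\boldsymbol a^\circ$ on the cells $(g,s)$ with $g\in\G$ and $1\le s\le g$. Give cell $i$ the type $d_i=-$ if $X_i$ is defined and negative, and the type $d_i=+$ otherwise. For each $g\in\G_h$, let $r_g$ maximize
\[
S_g(r)\coloneqq|X_{g,r}|+\rho_{g,r}+\sum_kW(g,k)\rho_{k,r}.
\]
Since $B_g\le S_g(r_g)$ on $\mathcal A$ and $b_g\ge0$,
\begin{equation}\label{eq:outer}
|\mathcal I^{\mathrm{out}}|\le2\sum_gw_g\bigl(b_g\cdot\rho+hMS_g(r_g)\bigr).
\end{equation}

Draw a regime with probability $\nu/C(x)$. Given the regime, draw pairs of signs independently across cells. The pair $(\sigma_i,\epsilon_i)$ has means $(u_{d_i},e_{d_i})$, and a second pair $(\sigma'_i,\epsilon'_i)$ has means $(u_{-d_i},e_{-d_i})$. A pair with means $(1,1)$ is constant. For a pair with means $(u,-u)$, take $\epsilon=-\sigma$. In both cases $\E[-\sigma\epsilon]=1-|u+e|$.

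Let $a_i=a_i^\circ+\rho_i\epsilon_i$ and $a_i'=a_i^\circ-\rho_i\epsilon_i'$. Both vectors lie in $\mathcal A$, so Theorem \ref{thm:main} gives
\[
|\mathcal I|\ge\sum_gw_g\,\E\bigl[b_g\cdot(\boldsymbol a-\boldsymbol a')+hM\{B_g(\boldsymbol a)+B_g(\boldsymbol a')\}\bigr].
\]
Conditional on the regime, $\E[a_i-a_i']=2Q_0\rho_i$. With $i=(g,r_g)$, we also have
\[
B_g(\boldsymbol a)+B_g(\boldsymbol a')\ge\sigma_i(\Delta-\D\boldsymbol a)_i-\sigma_i'(\Delta-\D\boldsymbol a')_i.
\]
The conditional mean of the right side is
\[
2\Bigl(Q_1|X_i|+Q_2\rho_i+\sum_kW(g,k)\rho_{k,r_g}\,Q_{j(k)}\Bigr),
\]
where $j(k)=3$ if cell $(k,r_g)$ has the same type as $i$, and $j(k)=4$ otherwise. Averaging over regimes and using \eqref{eq:moments} shows that $C(x)|\mathcal I|$ is at least the right side of \eqref{eq:outer}.

\medskip\noindent\textbf{Part 2: A dual inequality.} On $[0.3,0.31]$ we have $0<y<x$. The function $(1/x-x)-(1/y-2-y)$ is positive at $x=0.3$ and negative at $x=0.31$. Fix a root $x$ in this interval, and put
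\[
V=\frac{(1+y)^2}2,\qquad\alpha_1=2y,\qquad\alpha_2=V-xy,\qquad\alpha_3=1,\qquad\alpha_4=1-\frac yx.
\]
All of these numbers are positive. Let $H\coloneqq\sum_{i=1}^4\alpha_iQ_i$. Substitution shows that $H=V$ in all three regimes; for the first regime, this is the equation that defines $x$. By \eqref{eq:moments},
\begin{equation}\label{eq:alphasum}
\alpha_1+\alpha_2+\alpha_3+\alpha_4=C(x)V.
\end{equation}

I claim that $H\le V$ on $[-1,1]^4$. With one pair fixed, $H$ is an affine function of the other pair $(u,e)$ plus $(\alpha_3ue-\alpha_2|u+e|)/2$. On each side of the line $e=-u$, this is convex in the direction $(1,1)$ and affine along the edges of the square. So we may assume that each pair lies on that line or equals $\pm(1,1)$. There are three cases.
\begin{itemize}
\item Both pairs lie on the line. Then
\[
H=\alpha_2+\alpha_1Q_1-(\alpha_3-\alpha_4)Q_1^2-(\alpha_3+\alpha_4)\frac{(u_++u_-)^2}4\le\alpha_2+\frac{\alpha_1^2}{4(\alpha_3-\alpha_4)}=V.
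\]
\item Exactly one pair, $(u,-u)$, lies on the line. Then $Q_2=Q_4=0$, and $H\le y(1+|u|)+(1-u^2)/2\le V$.
\item Neither pair lies on the line. If the pairs are equal, then $H=V$. Otherwise $H\le\alpha_1-\alpha_2+\alpha_3-\alpha_4=2y+y(x+1/x)-V$. This is at most $V$ because $x+1/x\le y+1/y$.
\end{itemize}

\medskip\noindent\textbf{Part 3: Designs that approach the constant.} Let $h=1$ and $m\ge2$. Label $n=2m^m$ cohorts by a word in $\{1,\dots,m\}^m$ and a type $d\in\{-1,1\}$. Give them the dates $g=1,\dots,n$ in lexicographic order of the words, and let $T=n+1$.

A \emph{block} $\mathcal B$ of level $j$ consists of the cohorts whose words share a given prefix of length $j$. For $1\le j\le m$, its \emph{successor} $\mathcal B^+$ is obtained by adding one to the last digit of the prefix. The successor is empty if that digit is $m$. If $g$ lies in a block $\mathcal B$ of level $j$ and $k\in\mathcal B^+$, put
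\[
K(g,k)\coloneqq\frac{\alpha}{m\cdot m^{m-j}},
\]
where $\alpha=\alpha_3$ if $d_k=d_g$ and $\alpha=\alpha_4$ otherwise. All other entries of $K$ are zero. Then $K(g,k)>0$ implies $k>g$. The row sums of $K$ are at most $\alpha_3+\alpha_4$, and their average is $(1-1/m)(\alpha_3+\alpha_4)$.

Fix $R\ge\max\{1,(\alpha_3+\alpha_4)/\alpha_2\}$. Let $W(g,k)=K(g,k)R^{g-k}/\alpha_2$ for $k\in\G$, and put the remaining weight on group $\infty$. Let $w_g\propto R^{-g}$. Allow $a_{g,1}=\alpha_2R^g\epsilon_g$ with $|\epsilon_g|\le1$ for $g\in\G$, and fix all other anticipation increments at zero. Let $\Delta_{g,1}=\alpha_1d_gR^g$, with all other entries zero. Then
\[
B_g=R^g\Bigl|\alpha_1d_g-\alpha_2\epsilon_g+\sum_kK(g,k)\epsilon_k\Bigr|.
\]
As $M\to\infty$, the ratio $|\mathcal I^{\mathrm{out}}|/|\mathcal I|$ tends to $\sum_gw_g\max_{\mathcal A}B_g\big/\max_{\mathcal A}\sum_gw_gB_g$, which equals
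\begin{equation}\label{eq:ratio}
\frac{\alpha_1+\alpha_2+(1-1/m)(\alpha_3+\alpha_4)}{\displaystyle\max_{\sigma,\epsilon\in[-1,1]^n}\ \frac1n\sum_g\sigma_g\Bigl(\alpha_1d_g-\alpha_2\epsilon_g+\sum_kK(g,k)\epsilon_k\Bigr)}.
\end{equation}

Fix $\sigma$ and $\epsilon$. Let $u_d^{\mathcal B}$ and $e_d^{\mathcal B}$ be their averages over the cohorts of type $d$ in $\mathcal B$, taken to be zero if $\mathcal B$ is empty. Since $-\sigma_g\epsilon_g\le1-|\sigma_g+\epsilon_g|$, the average of $-\sigma_g\epsilon_g$ over $\mathcal B$ is at most $Q_2$ evaluated at these averages. The objective in the denominator of \eqref{eq:ratio} is therefore at most the mean, over a uniform level $j\in\{1,\dots,m\}$ and a uniform block of that level, of
\[
H(u_+^{\mathcal B},e_+^{\mathcal B},u_-^{\mathcal B},e_-^{\mathcal B})+\frac{\alpha_3+\alpha_4}2\sum_d\bigl|e_d^{\mathcal B^+}-e_d^{\mathcal B}\bigr|.
\]

Along a uniformly random word, the block averages $e_d^{\mathcal B}$ at levels $0,\dots,m$ form a martingale bounded by one. Its expected squared increments sum to at most one. By the Cauchy--Schwarz inequality, the mean distance between a block's average and its parent's average is at most $m^{-1/2}$. A block and its nonempty successor have the same parent, and a fraction $1/m$ of successors are empty. Hence the mean of $|e_d^{\mathcal B^+}-e_d^{\mathcal B}|$ is at most $2m^{-1/2}+m^{-1}$.

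By Part 2, the denominator of \eqref{eq:ratio} is at most $V+(\alpha_3+\alpha_4)(2m^{-1/2}+m^{-1})$. Letting $m\to\infty$ and using \eqref{eq:alphasum}, the supremum of $|\mathcal I^{\mathrm{out}}|/|\mathcal I|$ over designs is at least $C(x)\ge C^\star$. By Part 1, it is at most $C^\star$. \qed

\end{document}
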